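# HOW FAR FROM PHYSICAL IS A SHARP TRUNCATION ON THE SPHERE?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the distance from the sharp multipole truncation of a spin $j$ to the set of all quantum channels. If $N$ of the $d=2j+1$ multipoles are kept, this distance is asymptotic to $\sqrt{8N(1-N^2/d^2)/\pi}$, uniformly in $N$ and $j$. When a fixed fraction is kept, the largest negativity produced with an ancilla of dimension $r\le d$ is of order $(rj)^{1/4}$, up to a logarithmic factor.

---

Haake and collaborators extract the Ruelle resonances of the kicked top from a propagator in which all multipoles above some $L_{max}$ are discarded [1]. Spina and Saraceno asked whether an environment could produce this coarse graining [2]. They wrote it as a superposition of rotations, found a weight that changes sign, and concluded that it is not completely positive. Their conclusion is qualitative. The argument also leaves a gap, because the weight is not unique and a covariant channel need not be a mixture of rotations [3].

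For functions on the ordinary sphere the size of the effect is known. The truncation at degree $N$ has norm asymptotic to $\sqrt{8N/\pi}$, by a theorem of Gronwall [4], and Wu has recently found the least loss of positivity when a transition band is allowed [5]. On the quantum side, covariant channels have been classified [6], and the diamond norm has been identified as a measure of non-physicality [7]. The Carleson–Sjölin theory of circular cutoffs [8] has been extended to quantum tori and quantum Euclidean spaces [9]. We know of no counterpart of Gronwall's theorem for a finite spin.

In this letter we obtain such a counterpart, valid for all cutoffs, and we find how much entanglement is needed to expose the defect of the truncation.

Let $T_{LM}$, $0\le L<d=2j+1$, be the Hilbert–Schmidt orthonormal tensor operators. Let $P$ be the orthogonal projector onto those with $L<N=L_{max}+1$. Leaving aside the trivial cases, we take $2\le N\le d-1$ and put

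$$D=\sqrt{d^2-N^2},\qquad I=\frac{ND^2}{d^2},\qquad k_0=\frac{D}{I}\ge 2 .$$

The parameter $I$ is within a factor 2 of $\min(N,d-N)$. We write $\|\cdot\|_p$ for Schatten norms and define

$$\Lambda_r=\max_\rho\|(P\otimes{\rm id}_r)\rho\|_1 ,$$

where $\rho$ runs over the states of the spin and an $r$-level ancilla. The negative eigenvalues of the worst output add up to $-(\Lambda_r-1)/2$. The number $\Lambda=\Lambda_d$ is the diamond norm $\|P\|_\diamond$.

We shall prove two statements. *First, $P$ is never a positive map, and*

$$\min_{\mathcal E\ {\rm channel}}\|P-\mathcal E\|_\diamond=\Lambda-1\ge\frac19,\qquad 
\Lambda=(1+o(1))\sqrt{\frac{8I}{\pi}} , \tag{1}$$

*where $o(1)\to0$ as $I\to\infty$, uniformly in $N$ and $j$. Moreover $\Lambda-1\asymp\sqrt I$ for all $N$ and $j$, with absolute constants.*

*Second, if $\epsilon\le N/2j\le1-\epsilon$, then for all $1\le r\le d$*

$$c_\epsilon\,(rd)^{1/4}\le\Lambda_r\le C_\epsilon\,(rd)^{1/4}(\log d)^{5/4}. \tag{2}$$

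Composing $P$ with a unitary Floquet step changes none of these quantities.

Positivity is disposed of quickly. On diagonal matrices, $P$ is the orthogonal projector $p(m,m')$ onto polynomials in $m$ of degree less than $N$. It is symmetric and fixes $1$ and $m$, so $\sum p(m,m')(m-m')^2=0$. If its entries were nonnegative it would be the identity, which is impossible for $N<d$.

**We now bring $P$ to Kraus form.** The extreme covariant channels are [6]

$$\Phi_k(X)=\frac{d}{2k+1}\sum_\mu T_{k\mu}XT_{k\mu}^\dagger,\qquad 0\le k<d .$$

The eigenvalue of $\Phi_k$ on $T_{LM}$ is a $6j$ symbol, or equivalently a Racah polynomial [10,11]:

$$R_k(L)=(-1)^{2j+k+L}d\begin{Bmatrix}j&j&k\\ j&j&L\end{Bmatrix}
={}_4F_3\!\left({-k,k+1,-L,L+1\atop 1,\,1-d,\,1+d};1\right). \tag{3}$$

It satisfies $|R_k(L)|\le1$ and $\sum_k(2k+1)R_k(L)R_k(L')=d^2\delta_{LL'}/(2L+1)$. Hence $P=\sum_kq_k\Phi_k$, with

$$q_k=\frac{2k+1}{d^2}\sum_{L<N}(2L+1)R_k(L)
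=\frac{(2k+1)N^2}{d^2}\,{}_4F_3\!\left({-k,k+1,1-N,1+N\atop 2,\,1-d,\,1+d};1\right). \tag{4}$$

The last form follows from $\sum_{L<N}(2L+1)(-L)_i(L+1)_i=N^2(1-N)_i(1+N)_i/(i+1)$.

The Choi states of the $\Phi_k$ have orthogonal supports, so $\Lambda=\sum|q_k|$. Since $\sum q_k=1$, we have $\Lambda=1+2\nu$, where $\nu$ is the total negative weight. No channel is closer to $P$ than $\Lambda-1$, by the triangle inequality. The channel with weights $\max(q_k,0)/(1+\nu)$ is at distance exactly $2\nu$. This proves the equality in (1), an instance of the relation between the diamond norm and robustness in [7].

To study the weights, put

$$w_k=\frac1k+\frac1{k+1},\qquad Z_k=\frac{q_k}{w_k},\qquad Z_0=0,\qquad G_k=\sum_{i\ge k}q_i,\qquad p_k=\frac{d^2-k^2}{k}.$$

The last series in (4) is a Racah polynomial with parameters $(1,0,-d,d)$. Its difference equation [11, Sec. 9.2] reads, for $1\le k<d$,

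$$p_{k+1}(Z_{k+1}-Z_k)-p_k(Z_k-Z_{k-1})=-2N^2w_kZ_k .$$

Since $p_d=0$, summation gives

$$G_k-G_{k+1}=w_kZ_k,\qquad p_k(Z_k-Z_{k-1})=2N^2G_k . \tag{5}$$

The recurrence of (3) in $L$ is

$$2(2L+1)k(k+1)R_k(L)=g_{L+1}-g_L,\qquad g_L=L(d^2-L^2)[R_k(L-1)-R_k(L)] .$$

Summing over $L<N$ gives $Z_k=\frac I2[R_k(N-1)-R_k(N)]$. Orthogonality then yields

$$\sum_kw_kZ_k^2=\frac I2,\qquad \sum_k(2k+1)Z_k^2=\frac{ID^2N^2}{4N^2-1}. \tag{6}$$

For $k\ge1$, the sum over $L$ in (4) vanishes when extended to all $L<d$. It is therefore at most $\min(N^2,D^2)\le 2d^2/k_0^2$ in modulus. Together with (6) and the Cauchy–Schwarz inequality, this gives

$$|Z_k|\le I,\qquad |Z_k|\le\frac{2k(k+1)}{k_0^2},\qquad \sum_{k\ge AD}|q_k|\lesssim\frac{\sqrt I}{A}\quad(A\ge1). \tag{7}$$

In particular $\Lambda\lesssim1+I^2$.

The uniform gap in (1) comes from two estimates. The multipoles $L=0,1$ are both preserved, so $\sum q_kk(k+1)=0$. By (6) and (7),

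$$\sum|q_k|k(k+1)\ge I^{-1}\sum(2k+1)Z_k^2\ge D^2/4 .$$

Half of the left side comes from negative weights, and hence $\Lambda\ge1+D^2/4d^2$.

For the other estimate set $Y_k=(-1)^{k-1}Z_k$ and $f_k=p_k(Y_k-Y_{k-1})$. Then

$$f_1=\frac{2N^2D^2}{d^2},\qquad f_d=0,\qquad f_k-f_{k+1}=2w_k\,[D^2-k(k+1)]\,Y_k .$$

Before the first index at which $f_k\le0$, all $Y_k$ with $k\geq 1$ are positive. Summing up to that index gives $f_1\le2D^2\sum_{k\ge1}|q_k|$. Adding $q_0=N^2/d^2$, we get $\Lambda\ge2N^2/d^2$. The larger of the two bounds is always at least $10/9$. It remains to prove the asymptotic formula, which together with these bounds gives $\Lambda-1\asymp\sqrt I$.

**The asymptotic formula follows from an adiabatic invariant of (5).** Define

$$U_k=G_{k+1}+\frac{Z_k}{k+1},\qquad \omega_k^2=\frac{D^2}{k^2}-1 .$$

For $k\ge1$ we also have $U_k=G_k-Z_k/k$. Substitution in (5) gives the exact identity

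$$E_k:=N^2U_k^2+\omega_k^2Z_k^2=N^2U_{k-1}^2+\omega_k^2Z_{k-1}^2 .$$

Thus $E_k-E_{k+1}=(\omega_k^2-\omega_{k+1}^2)Z_k^2$. This also holds at $k=d-1$ with $E_d=0$, because $U_{d-1}=Z_{d-1}/d$. Therefore

$$E_k=D^2\sum_{i\ge k}\frac{q_i^2}{2i+1}. \tag{8}$$

For $k<D$ the step (5) is a rotation:

$$NU_k+i\omega_kZ_k=e^{i\varphi_k}(NU_{k-1}+i\omega_kZ_{k-1}),\qquad \tan\frac{\varphi_k}2=\frac{N}{\sqrt{D^2-k^2}} .$$

Write $\zeta_k=\omega_k^{-1/2}NU_k+i\omega_k^{1/2}Z_k=|\zeta_k|e^{i\vartheta_k}$ and $e^{2\varepsilon_k}=\omega_k/\omega_{k+1}$. Then $\zeta_{k+1}=e^{i\varphi_{k+1}}(\zeta_k\cosh\varepsilon_k+\bar\zeta_k\sinh\varepsilon_k)$, so that

$$\log|\zeta_{k+1}/\zeta_k|=\varepsilon_k\cos2\vartheta_k+O(\varepsilon_k^2),\qquad \vartheta_{k+1}=\vartheta_k+\varphi_{k+1}+O(\varepsilon_k). \tag{9}$$

Fix $0<\delta\le1/2$, let $k_1=\lfloor(1-\delta)D\rfloor$, and let $I\to\infty$. For $k_0\le k\le k_1$ we have, with constants depending only on $\delta$,

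$$\varepsilon_k=O(k^{-1}),\qquad \varepsilon_{k+1}-\varepsilon_k=O(k^{-2}),\qquad \sin\varphi_k\asymp k_0^{-1},\qquad \frac{d\varphi_k}{dk}=\frac{k\sin\varphi_k}{D^2-k^2}.$$

We sum by parts, using

$$e^{2i\ell\vartheta_k}=\frac{e^{2i\ell\vartheta_{k+1}}-e^{2i\ell\vartheta_k}+O_\ell(\varepsilon_k)}{e^{2i\ell\varphi_{k+1}}-1}. \tag{10}$$

For $\ell=1$, the coefficient $\varepsilon_k/(e^{2i\varphi_{k+1}}-1)$ is $O(k_0/k)$ and has increments $O(k_0/k^2)$. So (9) gives

$$|\zeta_k|=\zeta\,e^{O(k_0/k)},\qquad \zeta:=|\zeta_{k_1}|. \tag{11}$$

The phases are also equidistributed modulo $\pi$ on every interval in $[\delta D,k_1]$ of length proportional to $D$. To see this, fix $\ell\ge1$ and a small $\eta>0$. The set where $|\sin\ell\varphi_{k+1}|\ge\eta/k_0$ consists of boundedly many intervals, since $\varphi_k$ is monotone. On it, (10) bounds the sum of $e^{2i\ell\vartheta_k}$ by $O_{\ell,\eta,\delta}(k_0)=o(D)$. On its complement, $\varphi_{k+1}$ is within $O(\eta)$ of a point $\pi s/\ell$ with $0<s<\ell$. There $d\varphi_k/dk\gtrsim1/D$, so the complement has $O_{\ell,\delta}(\eta D+1)$ elements. Letting $\eta\to0$, Weyl's criterion applies.

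We may therefore replace $|\sin\vartheta_k|$ by $2/\pi$ and $\sin^2\vartheta_k$ by $1/2$ in $Z_k=|\zeta_k|\omega_k^{-1/2}\sin\vartheta_k$. Summing over $\delta D\le k\le k_1$,

$$\sum|q_k|\sim\frac{4\zeta}{\pi}\int_\delta^{1-\delta}\frac{dx}{x^{1/2}(1-x^2)^{1/4}},\qquad
\sum w_kZ_k^2\sim\zeta^2\int_\delta^{1-\delta}\frac{dx}{\sqrt{1-x^2}} . \tag{12}$$

For $\delta\le1/4$, comparison with (6) shows that $\zeta^2\lesssim I$ with an absolute constant. Then (11) and (8) give

$$|q_k|\lesssim_\delta\sqrt{\frac{I}{kD}}\quad(k_0\le k\le k_1),\qquad D^2\sum_{k\ge k_1}\frac{q_k^2}{2k+1}=\omega_{k_1}\zeta^2\lesssim\sqrt\delta\,I . \tag{13}$$

The second constant is absolute. So is the first for $k\le D/2$, where (11) can be used with $\delta=1/2$.

The remaining values of $k$ contribute little to the two sums in (12):

- The range $k<k_0$ contributes $O(1)$ to each, by (7).
- The range $k_0\le k<\delta D$ contributes $O(\sqrt{\delta I})$ and $O(\delta I)$, by (13).
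- The range $k>k_1$ contributes $O(\delta^{1/8}\sqrt I)$ to the first. For this, use Cauchy–Schwarz and (13) up to $\delta^{-1/8}D$, and (7) beyond.
- The same range contributes $O(\delta^{1/4}I)$ to the second, by Cauchy–Schwarz between (13) and the second sum in (6).

Now let $\delta\to0$. The integrals in (12) tend to $\pi/\sqrt2$ and $\pi/2$. By (6), $\zeta^2/I$ tends to $1/\pi$ in this iterated limit, and so $\Lambda\sim\sqrt{8I/\pi}$. This completes the proof of (1).

**We turn to the role of the ancilla.** From here on $\alpha=N/2j\in[\epsilon,1-\epsilon]$, constants may depend on $\epsilon$, and $j$ may be assumed large. Thus $I\asymp D\asymp j$ and $k_0=O(1)$. Up to a factor 2, $\Lambda_r$ is the norm of $P\otimes{\rm id}_r$ for the trace norm. By duality this equals its norm for the operator norm.

Identify $|m\rangle\langle -m'|$ with $(-1)^{j+m'}|m\rangle\otimes|m'\rangle$. An operator becomes a two-spin amplitude $Y(m,m')$ with the same singular values, and $P$ becomes the projector onto total spin less than $N$.

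Let $C_L(m,m')=\langle jm\,jm'|LM\rangle$, with $M=m+m'$. These coefficients obey [10]

$$\tfrac12(m-m')\,C_L=a_{L+1}C_{L+1}+a_LC_{L-1},\qquad a_L=\frac12\sqrt{\frac{(L^2-M^2)(d^2-L^2)}{4L^2-1}} . \tag{14}$$

By the Christoffel–Darboux formula, $P$ carries $(m,m')$ to $(m+h,m'-h)$, for $h\neq0$, with amplitude

$$\kappa_h(m,m')=\frac{a_N}{h}\Big[C_N(m+h,m'-h)\,C_{N-1}(m,m')-C_{N-1}(m+h,m'-h)\,C_N(m,m')\Big]. \tag{15}$$

We need the semiclassical form of $C_L$. Put $(u,v)=(m,m')/j$, $c=2\alpha^2-1$, and

$$\Delta(u,v)=1-u^2-v^2-c^2+2cuv .$$

*For fixed $\eta>0$ and $L=N-1,N$, we have on the ellipse $\Delta\ge\eta$*

$$C_L=j^{-1/2}\,{\rm Re}\big[e^{ijS(u,v)}b_L(u,v)\big]+O(j^{-10}), \tag{16}$$

*where $S$ is real, $S$ and $b_L$ have all derivatives bounded uniformly in $j$, and*

$$\big|\partial_u\partial_v(\partial_u-\partial_v)S\big|=(1-c^2)\,\Delta^{-3/2}. \tag{17}$$

Expansions of this kind are known [12]. We derive this one, by the geometric method of Roberts, because we need its uniformity.

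Take $L=N$ first, and let $F=(z_1-z_2)^{2j-L}(z_1-z_3)^L(z_2-z_3)^L$. By Racah's formula [10], $C_L$ is

$$\left[\frac{(2L+1)(j+m)!(j-m)!(j+m')!(j-m')!(L+M)!(L-M)!}{(2j+L+1)!\,(2j-L)!\,L!^2}\right]^{1/2}$$

times the average of $Fz_1^{-j-m}z_2^{-j-m'}|z_3|^{M-L}$ over the arguments $\phi_1,\phi_2$ of $z_1,z_2$. Here $z_3<0$ and the three moduli are arbitrary.

Regard $z_i$ as the stereographic coordinate of a unit vector $x_i$ of height $(|z_i|^2-1)/(|z_i|^2+1)$. Choose the heights to be $u$, $v$ and $-M/L$. By Stirling's formula, the modulus of the full integrand is $j^{1/2}(W/W_*)^{2j}$ times a factor with a smooth expansion in $1/j$, where

$$W=\Big|\frac{x_1-x_2}2\Big|^{1-\alpha}\Big|\frac{x_1-x_3}2\Big|^{\alpha}\Big|\frac{x_2-x_3}2\Big|^{\alpha},\qquad W_*=(1-\alpha^2)^{\frac{1-\alpha}2}\Big(\frac{1+\alpha}2\Big)^{\alpha}.$$

Let the triangle $x_1x_2x_3$ have angles $A_i$, and let its plane lie at signed distance $s$ from the origin. Then

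$$\log W=\tfrac{1+\alpha}2\log(1-s^2)+\alpha\log\sin A_1+\alpha\log\sin A_2+(1-\alpha)\log\sin A_3 .$$

Modulo rotations, this has a unique and nondegenerate maximum, at $s=0$, $A_1=A_2$, $\cos A_3=\alpha$. There $W=W_*$ and $x_1+x_2+2\alpha x_3=0$.

For $\Delta>0$, the torus of integration contains exactly two such configurations. They are complex conjugate and have $\phi_1-\phi_2=\pm\sigma$, where

$$\cos\sigma=\frac{c-uv}{\sqrt{(1-u^2)(1-v^2)}} .$$

Both are nondegenerate maxima on the torus. Indeed, $\Delta=(\hat z\cdot x_1\times x_2)^2\ne0$, so a rotation about $x_3$ changes the height of $x_1$ to first order.

The equations $\partial_{z_1}W=\partial_{z_2}W=0$ state precisely that the holomorphic integrand is stationary. Complex stationary phase in two variables [13] therefore gives (16), with $S$ the imaginary part of the critical exponent. The point $z_3$ depends only on $u+v$, so stationarity gives $(\partial_u-\partial_v)S=\pm\sigma$ modulo $2\pi$. Differentiating,

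$$\sigma_u=\frac{v-cu}{(1-u^2)\sqrt\Delta},\qquad \sigma_{uv}=\frac{1-c^2}{\Delta^{3/2}},$$

which is (17). For $L=N-1$ the phase changes by a smooth $O(1/j)$ term, which we absorb in $b_{N-1}$.

The second ingredient is a matrix version of the fourth-moment argument of [8]. *Let $Y(u,v)$ be a finite matrix, possibly with block entries, labelled by points of a rectangle in $[-1,1]^2$. Let $f(u,v,\tau)$ be real, with bounded derivatives and $|\partial_u\partial_v\partial_\tau f|\gtrsim1$, on a fixed enlargement of this rectangle and for $|\tau|\le2$. For $H\ge1$ set $Y_\tau(u,v)=e^{iHf(u,v,\tau)}Y(u,v)$. Then*

$$\int_{-1}^1\|Y_\tau\|_4^4\,d\tau\lesssim\log(2H)\,\|Y\|_4^4 . \tag{18}$$

To prove this, insert a smooth nonnegative cutoff $\chi(\tau)$, equal to 1 on $[-1,1]$, and expand the trace. The result is

$$\sum\Omega\;{\rm tr}\,Y(u,v)Y(u',v)^\dagger Y(u',v')Y(u,v')^\dagger,\qquad \Omega=\int\chi(\tau)\,e^{iH(u-u')(v-v')g}\,d\tau ,$$

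where $g$ is the mean of $\partial_u\partial_vf$ over $[u,u']\times[v,v']$.

If $\Omega$ were a plane wave in $(u,v,u',v')$, it would only insert diagonal unitaries in the trace. Hölder's inequality would then bound the sum by $\|Y\|_4^4$. So it suffices to write $\Omega$ as a superposition of plane waves of total weight $O(\log 2H)$.

Since $|\partial_\tau g|\gtrsim1$, the integral $\int\chi e^{i\lambda g}d\tau$ is a Schwartz function of $\lambda$, depending smoothly on $(u,v,u',v')$. After a cutoff and a Fourier expansion in these four variables, it remains to treat $w(Hss')$, with $w$ Schwartz, $s=u-u'$ and $s'=v-v'$.

Use a dyadic partition of unity in $Hs$, which has $O(\log 2H)$ terms. The term $\beta(2^{-l}Hs)\,w(Hss')$ is a dilate of the fixed Schwartz function $\beta(a)w(ab)$. The lowest term is likewise a dilate of a fixed Schwartz function once a cutoff in $s'$ is inserted. Dilation preserves the $L^1$ norm of the Fourier transform, and (18) follows.

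Expansion in plane waves also shows that entrywise multiplication by a function with bounded derivatives is bounded in every Schatten norm. In particular $\|Y_\tau\|_4\asymp\|Y_{\tau'}\|_4$ for $|\tau-\tau'|\le1/H$. For points $\tau_h\in[-1,1]$ spaced by $1/H$, we conclude that

$$\frac1H\sum_h\|Y_{\tau_h}\|_\infty\lesssim(\log 2H)^{1/4}\|Y\|_4 . \tag{19}$$

**We can now prove the upper bound in (2).** Let $\|Y\|_\infty\le1$, with $r\times r$ blocks as entries, so that $\|Y\|_4\le(rd)^{1/4}$. We first localize to the region where (16) holds.

Let $|x\rangle$ be the coherent state along $x$. Each component of $J-jx$ changes $j-J\cdot x$ by at most one, and is $O(\sqrt j)$ on states where $j-J\cdot x$ is bounded. Hence all moments of $(J-jx)/\sqrt j$ in $|x\rangle$ are bounded. Up to probability $O(j^{-\infty})$, therefore, $J_z/j$ in $|x\rangle$ lies within any fixed distance of $x_z$. Similarly $L/2j$ in $|x\rangle|y\rangle$ lies within any fixed distance of $|x+y|/2$.

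Cut the sphere into finitely many cells $A$ of diameter at most $\eta'$, a small constant. The contractions $\Pi_A=d\int_A|x\rangle\langle x|\,dx$, with $dx$ normalized, sum to one. Thus $P$ is a finite sum of terms

$$(\Pi_{A'}\otimes\Pi_{B'})\,P\,(\Pi_A\otimes\Pi_B).$$

If $\big||x+y|/2-\alpha\big|\ge\eta'$ throughout $A\times B$, or throughout $A'\times B'$, then $P$ can be replaced by $0$ or $1$ with error $O(j^{-\infty})$. Such terms contribute $O(1)$.

For any other term, choose $(x,y)\in A\times B$ and $(x',y')\in A'\times B'$. As $P$ is rotation invariant, we may take the $z$ axis to bisect the acute angle between the lines along $x\times y$ and $x'\times y'$. Then

$$\Delta(x_z,y_z)=(\hat z\cdot x\times y)^2+O(\eta')\ge2\alpha^2(1-\alpha^2)-O(\eta'),$$

and likewise for $(x',y')$. Up to $O(j^{-\infty})$, we may restrict the input and output to squares $Q,Q'$ of half-side $2\eta'$ centred at these two points. For small $\eta'$, the concentric squares of half-side $20\eta'$ lie in $\Delta\ge\eta$, with $\eta$ depending only on $\epsilon$.

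Restrictions to rectangles and shifts of indices do not increase norms. It is therefore enough to bound $\sum_h\|\kappa_hY\|_\infty$, where the product is entrywise, $Y$ is supported in $Q$, and $h$ runs over the shifts that connect $Q$ to $Q'$.

The term $h=0$ corresponds to the Kraus operators $T_{k0}$. Its norm is at most $\big\|\sum_k d\,|q_k|T_{k0}^2/(2k+1)\big\|_\infty$. For $k\le\sqrt d$ we use $d\,T_{k0}^2\le2k+1$ and $|q_k|\lesssim(k+1)^{-1/2}$. For $k>\sqrt d$ we use $\sum_kT_{k0}^2=1$ and $d|q_k|/(2k+1)\lesssim d^{1/4}$. These bounds on $q_k$ follow from (7) and (13). The total is $O(d^{1/4})$.

For $h\ne0$ put $t=h/j$ and $S_t(u,v)=S(u+t,v-t)$. Inserting (16) in (15) gives

$$\kappa_h=\frac1h\,{\rm Re}\big[e^{ij(S_t-S)}B_h\big]+\frac1j\,{\rm Re}\big[e^{ij(S_t+S)}B_h'\big]+O(j^{-9}),$$

where $B_h$ and $B_h'$ have bounded derivatives in $(u,v)$. The second term has prefactor $1/j$ rather than $1/h$ because its amplitude is a smooth function of $t$ vanishing at $t=0$. Both amplitudes can be dropped, since they are bounded multipliers.

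For the first term, divide the values of $h$ into $O(\log d)$ intervals $|h-h_0|\le H$, with $1\le H\le\eta'j$ and $|h|\asymp H$. On each, take

$$f=\frac jH(S_t-S),\qquad t=\frac{h_0+H\tau}{j}.$$

Its derivatives are bounded, since the ellipse is convex and $|t|\lesssim H/j$. By (17), $|\partial_u\partial_v\partial_\tau f|\gtrsim1$. So (19) shows that each interval contributes $O((rd\log d)^{1/4})$.

For the second term, use $O(1)$ intervals with $H=\eta'j$ and $f=(j/H)(S_t+S)$. Adding all contributions gives the upper bound in (2).

**For the lower bound we construct an input of rank one.** Since $\Lambda_r$ is nondecreasing in $r$, we may assume that $r/j$ is below a small constant. Let $\mathcal M$ be the set of the $r$ largest values of $m$.

The numbers $d\,C_N(m,m')^2/(2N+1)$ are the transition probabilities of $\Phi_N$ from $m$ to $-m'$. By (3),

$$R_N(1)=-c+O(1/j),\qquad R_N(2)=\tfrac12(3c^2-1)+O(1/j).$$

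Applying these eigenvalues to $J_z$ and $3J_z^2-j(j+1)$, we find that $(m'-cj)^2$ has mean $O(jr)$ for $m\in\mathcal M$. Hence a window $\mathcal M'$ of $r'\lesssim\sqrt{jr}$ values around $cj$ carries at least half of each of these distributions. With $\gamma^2=C_N(m,m')^2+C_{N-1}(m,m')^2$, this gives

$$\sum_{\mathcal M\times\mathcal M'}\gamma^2\asymp r . \tag{20}$$

On $\mathcal M\times\mathcal M'$, the ratio $M/j$ is close to $2\alpha^2$. The ratios $a_L/j$ for $|L-N|\le1$ are close to $(1-\alpha^2)/2$.

Let $X$ be the matrix with entries $\langle m_1,m_1'|P|m,m'\rangle$, rows $(m_1,m)$ and columns $(m_1',m')$. We restrict it to $m\in\mathcal M$, $m'\in\mathcal M'$ and

$$|m_1-\alpha^2j|\le0.9\,(1-\alpha^2)\,j .$$

For its nonzero entries, $|h|=|m_1-m|\asymp j$ and $(m_1,m_1')/j$ lies in a fixed ellipse $\Delta\ge\eta$. We need three properties of $X$.

*(i)* $\|X\|_2^2\gtrsim r$. As a function of $m_1$, the bracket in (15) has squared norm $\gamma^2$. By (14), its normalized second moment in $m_1-M/2$ is $(2+o(1))a_N^2$. At least a quarter of its squared norm therefore lies in $|m_1-M/2|\le\sqrt3\,a_N$, which is inside the retained range. Now use (20).

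*(ii)* The partial trace of $X^\dagger X$ over $m'$ is $O(r/j)$ in operator norm. It is diagonal by conservation of $M$. By (16) the entries of $X$ are $O(\gamma j^{-1/2})$, so the claim follows from (20). In particular $\|X\|_2^2\lesssim r$.

*(iii)* $X=X_1+X_2$, with $\|X_1\|_\infty\le K_\delta j^{-1/2}$ and $\|X_2\|_2^2\lesssim\sqrt\delta\,r$. Up to signs, $X$ is a submatrix of the Choi matrix of $P$. That matrix has eigenvectors $T_{k\mu}$ and eigenvalues $d\,q_k/(2k+1)$. Only $k\ge|h|\asymp j$ contributes to $X$. Let $X_1$ come from these $k<k_1$, and $X_2$ from $k\ge k_1$. The first bound follows from (13). By covariance, restricting $m$ to $\mathcal M$ keeps a fraction $r/d$ of the squared Hilbert–Schmidt norm. Thus $\|X_2\|_2^2\le rd\sum_{k\ge k_1}q_k^2/(2k+1)$, and (13) gives the second bound.

Let $\Pi$ project onto the left singular vectors of $X$ with singular values above $2K_\delta j^{-1/2}$. Then $\|\Pi X_1\|_2\le\frac12\|\Pi X\|_2$, so $\|\Pi X\|_2\le2\|X_2\|_2$. Fix $\delta$ small. The matrix $X'=(1-\Pi)X$ still satisfies (i) and (ii), and $\|X'\|_\infty\lesssim j^{-1/2}$.

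Let $\Gamma$ be an $r'\times r$ matrix of independent complex Gaussians of variance $1/r$, and put $\tilde X=X'(1\otimes\Gamma)$. Wick's theorem gives

$$\mathbb E\|\tilde X\|_2^2=\|X'\|_2^2\gtrsim r,\qquad 
\mathbb E\|\tilde X\|_4^4=\|X'\|_4^4+\frac1r\big\|{\rm tr}_{m'}X'^\dagger X'\big\|_2^2\lesssim\frac rj .$$

By Hölder's inequality,

$$\mathbb E\|\tilde X\|_1\ge\frac{(\mathbb E\|\tilde X\|_2^2)^{3/2}}{(\mathbb E\|\tilde X\|_4^4)^{1/2}}\gtrsim r\sqrt j .$$

But $\tilde X$ is obtained by applying projectors to the image under $P\otimes{\rm id}_r$ of

$$\sum_{\mathcal M\times\mathcal M'}|m,m'\rangle\otimes|m\rangle\langle m'|\Gamma .$$

Read as an operator on the spin and an $r$-level ancilla, this has rank one and trace norm $\sqrt r\,\|\Gamma\|_2$. The mean of that norm is at most $\sqrt{rr'}\lesssim r^{3/4}j^{1/4}$. Hence $\Lambda_r\gtrsim(rj)^{1/4}$, which completes the proof of (2).

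**In conclusion**, the sharp truncation stays a distance at least $1/9$ from every quantum channel, covariant or not. The distance grows as $\sqrt{8N(1-N^2/d^2)/\pi}$. This reduces to Gronwall's law for $N\ll d$ and is largest for $N\approx d/\sqrt3$. No oblique truncation does better. Any linear projector with the same range has $P$ as its rotational average [14], and so has diamond norm at least $\Lambda$.

Unlike the classical case, the size of the defect depends on entanglement. When a fixed fraction of the multipoles is kept, an isolated spin shows a negativity $j^{1/4+o(1)}$. Reaching the full order $j^{1/2}$ requires an ancilla of dimension at least of order $j/\log^5j$. We have not determined whether the logarithm in (2) is needed, nor the behaviour of $\Lambda_r$ for $r<d$ when $N/d$ tends to 0 or 1.

---

[1] J. Weber, F. Haake and P. Šeba, *Phys. Rev. Lett.* **85**, 3620 (2000); C. Manderfeld, J. Weber and F. Haake, *J. Phys. A* **34**, 9893 (2001).

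[2] M. E. Spina and M. Saraceno, *Models of diffusive noise on the sphere*, arXiv preprint (June 2004).

[3] L. J. Landau and R. F. Streater, *Linear Algebra Appl.* **193**, 107 (1993).

[4] T. H. Gronwall, *Math. Ann.* **74**, 213 (1913) and **75**, 321 (1914); see also A. Kushpel, arXiv:1505.00190.

[5] H.-N. Wu, *Positivity loss in bandlimited spectral reproduction on spheres*, arXiv:2609.02695.

[6] M. Al Nuwairan, arXiv:1306.5321; T. Aschieri, B. Ruba and J. P. Solovej, arXiv:2404.04133.

[7] B. Regula, R. Takagi and M. Gu, *Quantum* **5**, 522 (2021).

[8] L. Carleson and P. Sjölin, *Studia Math.* **44**, 287 (1972); A. Córdoba, *Duke Math. J.* **46**, 505 (1979).

[9] X. Lai, *Commun. Math. Phys.* **390**, 193 (2022); X. Lai and S. Liu, arXiv:2611.30520.

[10] D. A. Varshalovich, A. N. Moskalev and V. K. Khersonskii, *Quantum Theory of Angular Momentum* (World Scientific, 1988), Chs. 8, 9.

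[11] R. Koekoek, P. A. Lesky and R. F. Swarttouw, *Hypergeometric Orthogonal Polynomials and Their q-Analogues* (Springer, 2010).

[12] G. Ponzano and T. Regge, in *Spectroscopic and Group Theoretical Methods in Physics* (North-Holland, 1968); M. W. Reinsch and J. J. Morehead, *J. Math. Phys.* **40**, 4782 (1999); J. Roberts, *Geom. Topol.* **3**, 21 (1999).

[13] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), Theorem 7.7.5.

[14] W. Rudin, *Proc. Amer. Math. Soc.* **13**, 429 (1962).
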